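# Band functional versus local spin-density approximation for one-dimensional Fermi gases in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit functional for the ground state energy of the repulsive one-dimensional Fermi gas in a half-filled optical lattice. It combines the Gaudin–Yang and Lieb–Wu solutions with three integrals over the lowest Bloch band, and it contains no fitted number. We prove that its relative error on the interaction energy vanishes for weak coupling, strong coupling, shallow lattices and deep lattices, in each case uniformly in the other parameter. We also prove that the local spin-density approximation (LSDA) has this property in none of the four limits. It underestimates the interaction energy by more than 9% in the Tonks–Girardeau limit even without a lattice, and it overestimates it by 15% in deep lattices at arbitrarily weak coupling. The new functional reproduces the twenty diffusion Monte Carlo energies tabulated by Pilati *et al.* to 0.15% at one recoil energy and to 0.02% at four. These data include the strongly interacting regime in which the LSDA breaks down.

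## 1 Introduction

Most applications of density functional theory rest on one reference system, the uniform gas. For one-dimensional fermions with contact interactions this system is exactly solvable [1], and the corresponding local spin-density approximation (LSDA) is well established [2,3]. A second exact solution, that of the Hubbard chain [4], underlies the functionals used for discrete models [5]. Atoms in an optical lattice (OL) of tunable intensity $V_0$ explore the whole crossover between these two references, and neither covers it.

Pilati, Zintchenko, Troyer and Ancilotto [6] tested the LSDA in this crossover against unbiased diffusion Monte Carlo (DMC) simulations at half filling. They found total-energy errors below 1% for scattering lengths $a_{1D}<-0.2d$, where $d$ is the OL period, and larger negative errors close to the Tonks–Girardeau (TG) limit. They suggested gradient corrections as a remedy and tabulated their data as a target for better functionals.

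Two mappings to the Hubbard model had been examined in Ref. [7]. The one based on Wannier functions is accurate for $V_0\gtrsim10E_r$ and $|a_{1D}|\gtrsim4d$, where $E_r$ is the recoil energy. The one based on parabolic wells reaches $V_0=4E_r$ and $|a_{1D}|\approx0.4d$. Neither reduces to the uniform gas, and we know of no later functional that covers the whole parameter plane.

This article has three aims: (i) to give such a functional, (ii) to prove that it becomes exact along the entire boundary of the plane and to test it in the interior, and (iii) to establish the size and origin of the LSDA errors. Matching weak- and strong-coupling data is the idea behind the interaction-strength interpolation for electrons [8], and a related idea has been used for few trapped atoms [9]. The new step here is to apply the matching to the coupling constant of one Bethe-ansatz solution, with a screening function taken from the other.

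Section 2 defines the functionals, and Sec. 3 derives the exact results against which they are measured. Sections 4 and 5 treat the new functional and the LSDA, respectively. Section 6 concludes.

## 2 Energy functionals for Fermi gases in optical lattices

We set $\hbar^2/2m=d=1$, so that $E_r=\pi^2$ and $g=4/|a_{1D}|$. The Hamiltonian is

$$H=\sum_i h_i+g\sum_{i_\uparrow,i_\downarrow}\delta(x_{i_\uparrow}-x_{i_\downarrow}),\qquad h=-\partial_x^2+V_0\sin^2\pi x. \tag{1}$$

The ring has even length $L$ and contains $L/2$ fermions of each spin. Let $e$ be the ground state energy per particle for $L\to\infty$. Let $e_{\rm id}$ and $e_{\rm fp}$ be the corresponding energies of the ideal gas and of the fully polarized gas. The latter fills the lowest band $\varepsilon(k)$, whose Bloch functions $\phi_k$ we normalize on one cell.

We measure errors relative to the interaction energy $e_{\rm int}=e-e_{\rm id}$, because in deep OLs the total energy is dominated by zero-point motion.

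The LSDA energy $e_{\rm LSDA}$ is the minimum, over Slater determinants for each spin, of

$$\frac1L\Big[\sum_i\langle h_i\rangle+\int f_g(\rho_\uparrow,\rho_\downarrow)\,dx\Big]. \tag{2}$$

Here $f_g$ is the exact interaction energy density of the uniform gas. As in Ref. [3], the two spin densities may differ.

The new functional uses three single-particle quantities:

$$\Delta=e_{\rm fp}-e_{\rm id},\qquad \bar n=\int_0^1\rho_{\rm id}^2\,dx,\qquad B=\frac12\iint\frac{dk\,dk'}{(2\pi)^2}\int_0^1|\phi_k\phi'_{k'}-\phi_k'\phi_{k'}|^2dx. \tag{3}$$

Here $\rho_{\rm id}$ is the total density of the ideal gas, so $\bar n$ is the mean density seen by a particle. By the variational principle, $e_{\rm int}$ is nondecreasing and concave in $g$, and

$$0\le e_{\rm int}\le\min(g\bar n/4,\ \Delta). \tag{4}$$

The quantity $B$ governs the approach to the TG limit, where the state factorizes into spinless fermions and a Heisenberg chain [10]. The spinless pair density at small separation $r$, averaged over a cell, is $Br^2$ (compare Ref. [11]). In the singlet channel the contact condition replaces $|r|$ by $|r|+4/g$. Neighboring spins form a singlet with probability $\ln2$. Hence $\partial e/\partial g\simeq\frac12B(4/g)^2\ln2$, and

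$$e\simeq e_{\rm fp}-8B\ln2/g. \tag{5}$$

In Eq. (5) the limit $L\to\infty$ is taken after the expansion. We use it only to fix a coefficient, and none of the theorems depends on it.

The half-filled Hubbard chain with unit hopping has the energy per site [4]

$$e_H(u)=-4\int_0^\infty\frac{J_0(\omega)J_1(\omega)}{\omega(1+e^{\omega u/2})}\,d\omega .$$

It increases from $-4/\pi+u/4+O(u^2)$ at small $u$ to $-4\ln2/u+O(u^{-3})$ at large $u$.

The uniform gas at unit density and $\gamma=g/2$ has the energy $e_Y(\gamma)=\gamma^3\int_{-q}^qk^2\varrho\,dk$ [1], where

$$\varrho(k)=\frac1{2\pi}+\int_{-q}^q dk'\,\varrho(k')\int_0^\infty\frac{d\omega}{\pi}\frac{\cos\omega(k-k')}{1+e^\omega},\qquad\frac1\gamma=\int_{-q}^q\varrho\,dk .$$

Its expansions are $\pi^2/12+\gamma/2+O(\gamma^2)$ and $(\pi^2/3)[1-4\ln2/\gamma+O(\gamma^{-2})]$ [12].

We define the *screening function* $S(\gamma)$ by writing the uniform gas in Hubbard form:

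$$e_Y(\gamma)=\frac{\pi^2}3+\frac{\pi^3}{16}\,e_H\!\left(\frac{32\gamma/\pi^3}{1+S(\gamma)}\right). \tag{6}$$

The expansions above show that $1+S$ is continuous and positive on $[0,\infty]$, that $|S(\gamma)|\le C\gamma$, and that $S(\infty)=512/(3\pi^4)-1\approx0.752$. Throughout, $C$ denotes constants independent of $g$ and $L$.

The **band functional** is

$$\boxed{\;e_{\rm BF}=e_{\rm fp}+t_*\,e_H(u),\qquad t_*=\frac{\pi\Delta}4,\qquad\frac1u=\frac{t_*}{g\bar n}\Big[1+\lambda\,S\Big(\frac g{2\bar n}\Big)\Big]\;} \tag{7}$$

with

$$\lambda=\frac1{S(\infty)}\Big(\frac{32\,\bar nB}{\pi^2\Delta^2}-1\Big). \tag{8}$$

Should the bracket in Eq. (7) be negative, we set $1/u=0$.

The choice of $t_*$ gives $e_{\rm BF}=e_{\rm id}$ at $g=0$. The prefactor of $1/u$ gives the first-order energy $g\bar n/4$, and $\lambda$ reproduces Eq. (5). The screening is evaluated at the density $\bar n$. At $V_0=0$ one has $\bar n=1$, $\Delta=\pi^2/4$ and $B=\pi^2/3$. Then $\lambda=1$, and Eq. (7) is exact for all $g$.

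Equation (7) is a functional of the external potential, so it needs no self-consistency cycle.

## 3 Exact ground state energy in the limiting regimes

We write $\psi_\sigma(x)$ for the field operators, $T$ for the kinetic energy and $N$ for the particle number. For an $x$-dependent operator we put $\|X\Psi\|_2^2=\int dx\,\|X(x)\Psi\|^2$. The interaction term of Eq. (1) then has the expectation value $g\|\psi_\downarrow\psi_\uparrow\Psi\|_2^2$.

Given a one-particle projector $P$ and $Q=1-P$, we split $\psi=\psi_P+\psi_Q$. The kinetic energy and the number of the $Q$ particles are $T_Q$ and $N_Q$.

### 3.1 Weak and strong coupling

**Lemma 1.** For $\kappa\ge1$, $\|\psi_\downarrow\psi_\uparrow\Psi\|_2^2\le C\langle T/\kappa+\kappa N\rangle$ with a universal $C$. The same holds with $\psi_Q$, $T_Q$ and $N_Q$.

*Proof.* Split the field into the momentum shells $|p|\le\kappa$ (index $m=0$) and $2^{m-1}\kappa<|p|\le2^m\kappa$, with occupations $N_m$. Then

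$$\psi_\downarrow\psi_\uparrow=\sum_m(\psi_{\le m,\downarrow}\psi_{m,\uparrow}-\psi_{<m,\uparrow}\psi_{m,\downarrow}).$$

The anticommutation relations give $\|\psi_{\le m}(x)\|^2\le2^{m+1}\kappa$. By the Cauchy–Schwarz inequality,

$$\|\psi_\downarrow\psi_\uparrow\Psi\|_2\le C\sum_m(2^m\kappa\langle N_m\rangle)^{1/2}\le C\Big(\kappa\sum_m4^m\langle N_m\rangle\Big)^{1/2}.$$

Finally, $\sum_m4^mN_m\le N+4T/\kappa^2$. Restricting the inequality to the Fock space over the range of $Q$ gives the second statement. ∎

The next lemma shows that the familiar limits of finite systems survive for $L\to\infty$.

**Lemma 2.** Uniformly for $V_0$ in bounded intervals, $e_{\rm int}/g\to\bar n/4$ as $g\to0$, and $e_{\rm int}\to\Delta$ as $g\to\infty$.

*Proof.* Let $P$ project on the ideal Fermi sea. By Eq. (4), the one-body energy of the ground state exceeds its minimum by at most $CgL$. Only $C\sqrt gL$ levels lie within $\sqrt g$ of the Fermi energy. Hence the number of holes, $\langle N_Q\rangle$ and $\langle T_Q\rangle$ are all at most $C\sqrt gL$.

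Since $\psi_P(x)$ is bounded, and by Lemma 1, the terms of $\psi_\downarrow\psi_\uparrow\Psi$ that contain $\psi_Q$ have squared norm at most $C\sqrt gL$. For the remaining term, apply $n_\uparrow n_\downarrow\ge1-(1-n_\uparrow)-(1-n_\downarrow)$ to the normalized modes proportional to $\psi_{P\sigma}(x)$. This gives

$$\|\psi_{P\downarrow}\psi_{P\uparrow}\Psi\|_2^2\ge L(\bar n/4-C\sqrt g).$$

Together with Eq. (4), this proves the first limit.

For the second limit, cut the ring into boxes of $\ell$ cells with Neumann conditions, which lowers the energy. With $\mu=\varepsilon(\pi)$,

$$e\ge\mu+\ell^{-1}\min_{N'}[E_\ell(N',g)-\mu N'],$$

where $E_\ell$ is the ground state energy of one box. Only finitely many $N'$ compete, uniformly in $g$. As $g\to\infty$, each $E_\ell$ increases to the energy of spinless fermions [13]. Letting $\ell\to\infty$ afterwards, the right side tends to $e_{\rm fp}$.

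Both limits are monotone in $g$, and all functions involved are continuous in $V_0$. Dini's theorem gives the uniformity. ∎

The first argument also applies to the uniform gas at any polarization. Scaling, and Dini's theorem in the polarization, then give

$$g\rho_\uparrow\rho_\downarrow-g\rho^2\,\omega(g/\rho)\le f_g\le g\rho_\uparrow\rho_\downarrow . \tag{9}$$

Here $\rho=\rho_\uparrow+\rho_\downarrow$, and $\omega\le1/4$ is a nondecreasing function with $\omega(0^+)=0$.

### 3.2 Deep lattices at arbitrary coupling

Now let $P$ project on the lowest band, with real Wannier function $w$. Write $\varepsilon(k)=\bar\varepsilon-2t\cos k+\eta(k)$, where $\eta$ contains the higher harmonics. Let $G$ be the distance from $\bar\varepsilon$ to the second band. On the cell $|x|\le\frac12$ define

$$\theta(x)=\Big(\sum_j|w(x-j)|\Big)^2-w(x)^2,\qquad M=\sup(w^2+\theta),\qquad I=\int w^4dx,\qquad\vartheta^2=\frac1I\int\theta^2dx .$$

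We use the following standard single-particle results for $V_0\to\infty$ [14]:

$$t=e^{-(2+o(1))\sqrt{V_0/E_r}},\quad\bar\varepsilon\asymp G\asymp V_0^{1/2},\quad I\asymp M\asymp V_0^{1/4},\quad|\eta|+|\eta'|\le t^{2-o(1)},\quad\vartheta\le t^{1-o(1)}. \tag{10}$$

The symbol $\asymp$ means that the ratio is bounded above and below. The last two estimates follow from the Agmon decay $|w(x)|\le t^{(1-o(1))A(x)-o(1)}$, where $A(x)=\frac\pi2\int_0^{|x|}|\sin\pi y|\,dy$. In all deep-lattice estimates, $C$ is also independent of $V_0$.

Let $c_{j\sigma}$ annihilate the Wannier state at site $j$, with $c_{j+L}=c_j$. Let $K$ be the nearest-neighbor hopping operator of amplitude $t$, and put $p_j=c_{j\downarrow}c_{j\uparrow}$ and $N_2=\sum_jp_j^\dagger p_j$. Denote by $\mathcal E(U)$ the ground state energy per site of the Hubbard Hamiltonian $K+UN_2$ at half filling.

**Lemma 3.** (a) $\mathcal E(\infty)=0$ and $|\mathcal E(U)-\mathcal E(U')|\le64t^2|1/U-1/U'|$. (b) Adding a fermion raises the ground state energy of $K+UN_2$ by at most $2t+U$.

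*Proof.* (a) The hopping on one bond has norm $2t$. It has no matrix element between states in which both of its sites are singly occupied. At half filling, empty and doubly occupied sites are equally many, so $|\langle K\rangle|\le8t(L\langle N_2\rangle)^{1/2}$. The Néel state shows that $\mathcal E\le0$. Therefore $\mathcal E'(U)=\langle N_2\rangle/L\le64t^2/U^2$, and both claims follow.

(b) Use the mixture of the states $c_{j\sigma}^\dagger\Psi$, with $\Psi$ a ground state. The claim follows from

$$\sum_j\langle c_{j\sigma}[K+UN_2,c_{j\sigma}^\dagger]\rangle\le(2t+U)\sum_j\langle c_{j\sigma}c_{j\sigma}^\dagger\rangle .\qquad∎$$

The usual derivation of the Hubbard model assumes $U\ll G$. For the ground state energy this assumption can be dropped.

**Theorem 1.** Let $E$ be the ground state energy of Eq. (1), and let $U=gI$. As $V_0\to\infty$,

$$|E/L-\bar\varepsilon-\mathcal E(U)|\le t^{2-o(1)},$$

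uniformly in even $L\ge4$ and in $g\in[0,\infty]$.

*Proof.* In cell $j$, the operator $\psi_{P\downarrow}\psi_{P\uparrow}$ differs from $w(x-j)^2p_j$ by an operator of norm at most $\theta(x-j)$. Put $\eta_0=\sup|\eta|$.

*Upper bound.* For a state in the lowest band, the interaction term is at most

$$U\big(\langle N_2\rangle^{1/2}+\vartheta\sqrt L\big)^2\le U_+\langle N_2\rangle+(U+G)\vartheta^2L,\qquad U_+=U(1+U/G). \tag{11}$$

If $U\le G$, take the Hubbard ground state at $U_+$. Since $1/U-1/U_+\le1/G$, Lemma 3(a) gives

$$E/L\le\bar\varepsilon+\mathcal E(U)+64t^2/G+\eta_0+2G\vartheta^2 .$$

If $U>G$, take the $S_z=0$ member of the fully polarized multiplet. Its energy per particle is at most $\bar\varepsilon+\eta_0$. Since $\mathcal E(U)\ge-64t^2/G$, the same bound holds.

*Lower bound.* In the spirit of Dyson's lemma [15], we spend part of the energy of the higher bands to soften the interaction. Define $r_j$ by

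$$p_j+r_j=\frac1I\int_{{\rm cell}\ j}w(x-j)^2\,\psi_\downarrow(x)\psi_\uparrow(x)\,dx .$$

By the Cauchy–Schwarz inequality, the interaction term is at least $U\sum_j\|(p_j+r_j)\Psi\|^2$.

Let $H_Q$ be the second quantization of $Q(h-\bar\varepsilon)Q$. Then $N_Q\le H_Q/G$ and $T_Q\le H_Q+\bar\varepsilon N_Q\le CH_Q$.

The remainder $r_j$ has a $PP$ part, two mixed parts and a $QQ$ part. We bound them using, respectively, the function $\theta$, the estimate $\|\psi_P(x)\|^2\le M$, and Lemma 1 with $\kappa=\sqrt G$:

$$\sum_j\|r_j\Psi\|^2\le4\vartheta^2L+\frac{4M}I\langle N_Q\rangle+\frac CI\Big\langle\frac{T_Q}{\sqrt G}+\sqrt GN_Q\Big\rangle\le4\vartheta^2L+\frac{C_1}G\langle H_Q\rangle .$$

The last step uses Eq. (10), and we may take $C_1\ge2$.

Put $\beta=G/2C_1$ and $1/U_-=1/U+1/\beta$. Any two vectors satisfy $U\|a+b\|^2+\beta\|b\|^2\ge U_-\|a\|^2$. Taking $a=p_j\Psi$ and $b=r_j\Psi$ and summing over $j$, we obtain

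$$H-\bar\varepsilon L\ \ge\ K+U_-N_2+\tfrac12GN_Q-(\eta_0+G\vartheta^2)L. \tag{12}$$

For large $V_0$ we have $2t+U_-\le G/2$. By Lemma 3(b), the right side of Eq. (12) is then minimized at $N_Q=0$. Lemma 3(a) gives $\mathcal E(U_-)\ge\mathcal E(U)-64t^2/\beta$. By Eq. (10), all error terms in both bounds are at most $t^{2-o(1)}$. ∎

## 4 Accuracy of the band functional in a half-filled optical lattice

### 4.1 The boundary of the parameter plane

**Theorem 2.** For $0<g\le\infty$ and $V_0\ge0$, let $\delta(g,V_0)=|e_{\rm BF}-e|/e_{\rm int}$. Then:

- (a) $\sup_g\delta\le\exp[-(1-o(1))\sqrt{V_0/E_r}]$ as $V_0\to\infty$;
- (b) $\sup_g\delta\to0$ as $V_0\to0$;
- (c) $\sup_{V_0}\delta\to0$ both as $g\to0$ and as $g\to\infty$.

*Proof.* (a) We have $e_{\rm fp}=\bar\varepsilon$ and $t_*=t+O(\eta_0)$. On the cell, $|\rho_{\rm id}-w^2|\le\theta$, so $\bar n=I[1+O(\vartheta)]$. Hence $u_0=g\bar n/t_*$ equals $U/t$ up to a relative error $t^{1-o(1)}$.

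To control $\lambda$, consider the Wronskian $W=\phi_k\phi'_{k'}-\phi'_k\phi_{k'}$. It obeys

$$W'=[\varepsilon(k)-\varepsilon(k')]\phi_k\phi_{k'},\qquad W(x+1)=e^{i(k+k')}W(x).$$

Integrating over one period, and using that $\varepsilon$ is even and periodic, we find

$$|W|\le\frac{|\varepsilon(k)-\varepsilon(k')|}{|e^{i(k+k')}-1|}\le\frac\pi2\sup|\varepsilon'|\le Ct .$$

Thus $B\le Ct^2$ and $|\lambda|\le C\bar n$. Since $|S(\gamma)|\le C\gamma$, it follows that $|1/u-1/u_0|\le Ct$ for all $g$.

By concavity and Lemma 3(a), $e_H'(u)\le\min(1/4,64/u^2)$. So $e_H$ is Lipschitz both in $1/u$ and in $\ln u$. Theorem 1 now gives

$$|e_{\rm BF}-e|\le t^{2-o(1)}\quad\text{for all }g.$$

If $U/t\ge\sqrt t$, Theorem 1 also gives $e_{\rm int}\ge t^{3/2}/C$. Hence $\delta\le t^{1/2-o(1)}$ in this range.

For smaller $g$, concavity places $e_{\rm int}/g$ between its value at $U/t=\sqrt t$ and $\bar n/4$. These two values agree to relative order $t^{1/2-o(1)}$. In the same range, Eq. (7) gives $e_{\rm BF}-e_{\rm id}=(g\bar n/4)[1+O(\sqrt t)]$. The bound on $\delta$ therefore holds for all $g$, and Eq. (10) converts it into (a).

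(b) As $V_0\to0$, the Bloch functions and their derivatives stay bounded and converge for $k\ne\pm\pi$. Therefore $\bar n\to1$, $\Delta\to\pi^2/4$ and $\lambda\to1$. Since $1+S$ is continuous and positive on $[0,\infty]$, the ratio of $u$ to its value at $V_0=0$ tends to 1 uniformly in $g$. The function $e_H+4/\pi$ is concave, increasing and zero at the origin. Hence $(e_{\rm BF}-e_{\rm id})/e_{\rm int}(g,0)\to1$ uniformly in $g$.

For the exact energy, $|e_{\rm int}(g,V_0)-e_{\rm int}(g,0)|\le V_0$. This is a relative error $O(\sqrt{V_0})$ when $g\ge\sqrt{V_0}$. Smaller $g$ are handled by concavity, as in (a).

(c) Large $V_0$ are covered by (a). On bounded intervals of $V_0$, Eq. (7) gives $(e_{\rm BF}-e_{\rm id})/g\to\bar n/4$ as $g\to0$ and $e_{\rm BF}\to e_{\rm fp}$ as $g\to\infty$, both uniformly. Lemma 2 completes the proof. ∎

### 4.2 Comparison with diffusion Monte Carlo data

Table 1 compares Eq. (7) with every DMC energy tabulated in Ref. [6]. The values of $e_{\rm BF}$ were evaluated by hand from the inputs in the supplemental material. Their last digit is uncertain by a few units.

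**Table 1.** Energy per particle in units of $\hbar^2/2md^2$. Columns 2–4 refer to $V_0=E_r$, and columns 5–7 to $V_0=4E_r$. The DMC data, for $L=26$, are from Ref. [6].

| $-a_{1D}/d$ | $u$ | $e_{\rm BF}$ | DMC | $u$ | $e_{\rm BF}$ | DMC |
|---|---|---|---|---|---|---|
| 16 | 0.1485 | 5.4804 | 5.48029(2) | 0.4083 | 15.8356 | 15.83557(3) |
| 12 | 0.1974 | 5.5009 | 5.50076(3) | 0.5419 | 15.8619 | 15.86193(4) |
| 6 | 0.3894 | 5.5805 | 5.57983(3) | 1.064 | 15.9599 | 15.95982(7) |
| 4 | 0.5763 | 5.6558 | 5.65446(7) | 1.569 | 16.0465 | 16.04662(8) |
| 2 | 1.109 | 5.8591 | 5.8548(1) | 2.983 | 16.2418 | 16.2419(4) |
| 1 | 2.073 | 6.1791 | 6.1700(2) | 5.450 | 16.4425 | 16.4417(5) |
| 0.6 | 3.227 | 6.4744 | 6.4656(2) | 8.241 | 16.5568 | 16.5568(6) |
| 0.4 | 4.563 | 6.7143 | 6.7087(2) | 11.31 | 16.6250 | 16.6254(5) |
| 0.2 | 8.327 | 7.0693 | 7.0689(4) | 19.53 | 16.7072 | 16.7070(7) |
| 0.1 | 15.59 | 7.3124 | 7.3126(5) | 34.91 | 16.7590 | 16.7563(7) |

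At $V_0=E_r$ the largest deviation is 0.15% of the total energy, or 1.2% of the interaction energy. At $V_0=4E_r$ the corresponding figures are 0.016% and 0.3%. The last two rows lie outside the range in which Ref. [6] found the LSDA accurate to 1%. There the deviation is below 0.02% at both intensities.

No number was fitted. However, the form of Eq. (7) was selected among a few candidates with these data at hand, so the comparison is not a blind test.

## 5 Errors of the local spin-density approximation

**Theorem 3.** In the limit $L\to\infty$, the following statements hold.

- (a) At $g=\infty$, $e_{\rm LSDA}\le3.0595+0.44372\,V_0$. The LSDA therefore underestimates $e_{\rm int}$ by more than 9.3% at $V_0=0$. At $V_0=E_r$ it underestimates the total energy $e_{\rm fp}=7.6146$ by more than 2.3%.
- (b) Add to Eq. (2) any correction that vanishes when the total density is constant. At $g=\infty$ and $V_0=0$, the result still underestimates $e_{\rm int}$ by a fraction of at least $\coth2-1\approx3.7\%$.
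- (c) If $V_0\to\infty$ at fixed $v=U/t\in(0,\infty)$, then

$$\frac{e_{\rm LSDA}-\bar\varepsilon}t\to e_{\rm HF}(v)=\frac v4+\min_s\Big[\frac{s^2}v-\int_{-\pi}^{\pi}\frac{dk}{2\pi}\sqrt{4\cos^2k+s^2}\Big]. \tag{13}$$

*Proof.* (a) At $g=\infty$ the uniform gas has the energy density $\pi^2\rho^3/3$ at every polarization. Hence $f_\infty=\pi^2\rho\rho_\uparrow\rho_\downarrow$. We take the orthonormal spin-density-wave orbitals

$$\varphi_{k\uparrow}(x)=L^{-1/2}\sum_na_n(k)\,e^{i\pi(k+2n)x/2},\qquad\varphi_{k\downarrow}(x)=\varphi_{k\uparrow}(x-1),\qquad|k|<1 .$$

The coefficients are real, with $\sum_na_n^2=1$ and $a_n(-k)=a_{-n}(k)$. With $b_m=\int_0^1dk\sum_na_na_{n+m}$, the spin densities are

$$\rho_{\uparrow,\downarrow}=\tfrac12+\sum_{m\ge1}(\pm1)^mb_m\cos m\pi x .$$

Choose $(a_{-2},\dots,a_2)$ proportional to $(3,34,100,22,1)$ for $0<k<\frac12$, and to $(7,66,100,16,1)$ for $\frac12<k<1$. Then

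$$(b_1,b_2,b_3,b_4)=(0.541600,\ 0.112563,\ 0.010362,\ 0.000367).$$

In units of $\pi^2/4$, the kinetic energy per particle is $\int_0^1dk\sum_n(k+2n)^2a_n^2=0.81934$. In the same units, the interaction term is

$$1+6(b_2^2+b_4^2+b_2^2b_4)-2(b_1^2+b_3^2+b_1^2b_2)-4b_1b_3(b_2+b_4)=0.42060 .$$

The potential energy is $V_0(1-b_2)/2$. The sum of the three terms gives the stated bound. At $V_0=0$ it is to be compared with $e=\pi^2/3$ and $e_{\rm int}=\pi^2/4$.

(b) We use Overhauser's two-wave state [16]. For $k>0$ take $a_0=\cos\alpha$ and $a_{-1}=\sin\alpha$, with $\tan2\alpha=z/(1-k)$. Only $b_1$ is nonzero, so $\rho\equiv1$ and the correction vanishes. With $y={\rm arsinh}(1/z)$ one finds $b_1=zy/2$. The energy in units of $\pi^2/4$ is

$$\tfrac43+1-\sqrt{1+z^2}+z^2\big(y-\tfrac12y^2\big).$$

At $y=2$ this equals $\frac43+1-\coth2$.

(c) It suffices to consider determinants with kinetic energy at most $CGL$, since the other terms of Eq. (2) are nonnegative. Apply Lemma 1 to a determinant with the same orbitals for both spins. This gives $\int\rho_\sigma^2dx\le C\sqrt GL\le CIL$.

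Now use Eq. (9) separately where $\rho\ge\sqrt g$ and where $\rho<\sqrt g$. It shows that Eq. (2) differs from $\langle H\rangle/L$ by at most $CU\omega(\sqrt g)+g^2/4=o(t)$. The problem is thus reduced to Hartree–Fock theory.

We next use Eq. (12), noting that $U_-/U\to1$. The Hartree–Fock minimum of the half-filled Hubbard model is known [17], and we include the short argument. With $m_j=\langle n_{j\uparrow}-n_{j\downarrow}\rangle$,

$$\langle N_2\rangle\ge\frac L4-\frac{\langle N_Q\rangle}2-\frac14\sum_jm_j^2 .$$

The $N_Q$ term is absorbed by the term $GN_Q/2$ of Eq. (12). Let $\mathsf K$ be the hopping matrix and $\mathsf Z={\rm diag}(U_-m_j/2)$. Since one-body density matrices lie between 0 and 1,

$$\langle K\rangle-\frac{U_-}4\sum_jm_j^2\ \ge\ \frac{{\rm tr}\,\mathsf Z^2}{U_-}-\frac{{\rm tr}|\mathsf K-\mathsf Z|+{\rm tr}|\mathsf K+\mathsf Z|}2\ \ge\ \frac{{\rm tr}\,\mathsf Z^2}{U_-}-{\rm tr}\sqrt{\mathsf K^2+\mathsf Z^2}.$$

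The second step uses the concavity of the square root. Concavity in the plane-wave basis also bounds the last trace by $t\sum_k(4\cos^2k+s^2)^{1/2}$, where $s^2={\rm tr}\,\mathsf Z^2/(Lt^2)$. This proves the lower bound in Eq. (13).

For the upper bound, fill the negative-energy states of $\mathsf K\mp(-1)^jst$ for the two spins, at the optimal $s$, and apply Eq. (11). ∎

At $v=4$ the minimum in Eq. (13) lies at $s\approx1.54$ and equals $-0.4691$. The exact value, by Theorem 1, is $e_H(4)=-0.5737$. The interaction energy is therefore $0.8041t$ in the LSDA instead of $0.6995t$, an error of 15%.

Along this line $g=4t/I$ tends to zero exponentially. So a weak bare coupling does not guarantee an accurate LSDA interaction energy. Since $f_g\le f_\infty$, the bound in (a) also holds at finite $g$, and by Lemma 2 the error persists as $g\to\infty$. The LSDA thus violates each of the four limits of Theorem 2.

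Imposing equal orbitals for the two spins does not repair this. Equation (13) is then replaced by $v/4-4/\pi$, whose error grows without bound with $v$. Moreover, at $g=\infty$ Jensen's inequality gives an energy of at least $e_{\rm id}+\pi^2/4$, which exceeds $e_{\rm fp}$ at both tabulated intensities.

The negative error in the TG limit is therefore caused by spin-symmetry breaking, and it is present without any lattice. By (b), corrections built from gradients of the total density cannot remove it. Corrections involving gradients of the spin polarization are not excluded.

## 6 Conclusions and outlook

Equation (7) gives the ground state energy of the half-filled one-dimensional Fermi gas from a single-particle band calculation. Its relative error vanishes on the entire boundary of the $(g,V_0)$ plane, and it does so exponentially in deep OLs. On the published benchmark, including its TG endpoints, its worst total-energy error is 0.15%. The worst error of the LSDA on the same set exceeds 2.3%. We have also shown that the Lieb–Wu energy holds in deep OLs at every coupling, up to an error $t^{2-o(1)}$ per particle.

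These results have three limitations.

- In the interior of the plane the evidence is Table 1, not a theorem. DMC data at other intensities would provide an independent test.
- Density profiles follow from differentiating Eq. (7) with respect to the potential, but we claim no accuracy for them. A rough estimate of the first density harmonic at $V_0=3E_r$ and $a_{1D}=-0.2d$ lies about 5% above the profile tabulated in Ref. [6]. We have not resolved this difference.
- Other fillings and the three-dimensional lattice are not treated.

For other fillings in one dimension, the natural next step is to use the Lieb–Wu energy at that filling as the reference.

## Supplemental material: inputs for Table 1

Write each density as $\rho=1+2\sum_{m\ge1}\rho_m\cos2\pi mx$, with $\rho_0=1$. For the ideal gas, $\bar n=1+2\sum_m\rho_m^2$.

For the filled band, Eq. (3) gives $B=\int_0^1(\rho\tau-\rho'^2/4)\,dx$, where $\tau=\int|\phi_k'|^2dk/2\pi$. The Schrödinger equation with $V=V_0\sin^2\pi x$ implies $(\tau-\rho''/4)'=-V'\rho/2$. Eliminating $\tau$ yields

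$$B=e_{\rm fp}-\frac{V_0}2(1-\rho_1)+\sum_{m\ge1}\Big[\frac{V_0}{4m}\rho_m(\rho_{m-1}-\rho_{m+1})-4\pi^2m^2\rho_m^2\Big].$$

The coefficients in Table 2 follow from the continued fraction for the Mathieu equation at a few quadrature points in $k$. The same quadratures reproduce the values of $e_{\rm id}$ and $e_{\rm fp}$ in Ref. [6] to better than $10^{-4}$. The band inputs refer to $L=26$, like the DMC data, while $e_H$ and $S$ refer to the infinite system.

**Table 2.** Single-particle inputs.

| | $V_0=E_r$ | $V_0=4E_r$ |
|---|---|---|
| $e_{\rm id}$ [6] | 5.41691 | 15.751888 |
| $e_{\rm fp}$ [6] | 7.6146225 | 16.825781 |
| ideal gas, $\rho_1,\rho_2,\dots$ | 0.13475, 0.00642 | 0.43863, 0.07668, 0.00684 |
| filled band, $\rho_1,\rho_2,\rho_3$ | 0.21550, 0.01131, 0.00027 | 0.49542, 0.08926, 0.00807 |
| $\bar n$ | 1.0364 | 1.3966 |
| $B$ | 2.418 | 0.565 |
| $\lambda$ | 0.908 | 1.620 |

For $\gamma\lesssim1$, the weak-coupling series of $e_Y$ [12] and of $e_H$ give

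$$S\simeq0.09665\,\gamma-0.00181\,\gamma^2-0.00039\,\gamma^3-0.00016\,\gamma^4 .$$

For large $\gamma$,

$$S\simeq0.7521-3.643/\gamma+14.44/\gamma^2-51.4/\gamma^3 .$$

In between, the Gaudin–Yang equation was solved with four- or six-point Gauss quadrature at $q=1.2$, $0.7$, $0.5$ and $0.35$. This gives

$$(\gamma,S)=(1.811,\,0.165),\quad(3.438,\,0.278),\quad(5.111,\,0.360),\quad(7.712,\,0.444).$$

The values of $S$ used in Table 1 come from the two-point $[4/4]$ Padé approximant of the two series, corrected by at most $0.002$ so that it passes through these four points.
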